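\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\sO{{\mathcal O}}
\newcommand\sK{{\mathcal K}}
\newcommand\pp{{\mathbf P}}
\newcommand\zz{{\mathbf Z}}
\newcommand\qq{{\mathbf Q}}
\newcommand\rr{{\mathbf R}}
\newcommand\cc{{\mathbf C}}
\newcommand\UU{{\mathbb U}}
\newcommand\VV{{\mathbb V}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Geometric growth of Hodge numbers]{Geometric growth of the Hodge numbers of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety whose non-zero holomorphic one-forms have only isolated zeros. We show that each step towards the middle row of the Hodge diamond multiplies the Hodge numbers of $X$ by a factor at least of order $q/\rho$, where $q$ is the irregularity and $\rho$ is the Picard number of the Albanese variety. The order of growth in $q$ is optimal. The method also applies to semisimple local systems and to intersection cohomology. It gives a uniform counterpart of generic vanishing: for every local system, the cohomology in degree $\dim X\pm i$ has dimension $O((\rho/q)^i)$ times the absolute value of the Euler characteristic.
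\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$ and irregularity $q\geq 1$. Its cohomology is a module over the exterior algebra on $H^0(X,\Omega_X^1)$, and one would like to know what this forces on the Hodge numbers $h^{p,r}=h^r(X,\Omega^p_X)$. The model is the inequality $h^{2,0}\geq 2q-3$ of Castelnuovo and De Franchis, for surfaces without irrational pencils of genus at least two. Du and Ling \cite{DL} recently proved that it is strict when $q\geq 6$. Versions in higher dimension are due to Catanese \cite{Ca}, Pareschi--Popa \cite{PP}, Lazarsfeld--Popa \cite{LP} and Gonz\'alez-Alonso \cite{G1,G2}.

Lombardi \cite{Lo} extended the method of \cite{LP} to the whole Hodge diamond. His results depend on the invariant
$$m(X)=\min\{{\rm codim}\,Z(\xi)\;|\;0\neq\xi\in H^0(X,\Omega^1_X)\},$$
where $Z(\xi)$ is the zero locus and the empty set has codimension $\infty$. When $m(X)=d$ and $q$ is large he finds, among other things,
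$$h^{p,1}\geq h^{p,0}+q-1\qquad\mbox{and}\qquad|\chi(\Omega_X^p)|\geq 1\qquad(0<p<d),$$
and $h^{1,2}\geq 2h^{0,2}$ for fourfolds. In fixed dimension, the asymptotic lower bounds obtained in these works are linear in $q$. On the other hand, if the cohomology behaved like a free module below the middle degree, then each Hodge number would be about $q/(p+1)$ \emph{times} the previous one.

In this paper we prove multiplicative inequalities of this kind. Throughout, $\rho$ denotes the Picard number of $\Alb(X)$. We state here the case of isolated zeros; the general statements are Theorem \ref{main} and Corollary \ref{generalm}.

\begin{theorem}\label{intro1}
Let $X$ be a smooth projective variety of dimension $d$ with $m(X)\geq d$ and $q\geq d\rho$. Then, whenever $p+r<d$,
$$h^{p+1,r}\;\geq\;\frac{(d-p-r)^2}{d\,(p+1)(d-p)}\cdot\frac q\rho\cdot h^{p,r}.$$
The same inequality holds with coefficients in any unitary local system.
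\end{theorem}

Symmetric products of curves show that the factor $q$ cannot be improved, and that for fixed $p,r$ the numerical coefficient is asymptotically the best possible as $d\to\infty$. The theorem concerns all the cohomology of $X$, which may be far larger than the part coming from $\Alb(X)$. We also prove it, with $\rho$ replaced by $1$ and with no hypothesis on zeros, for every irregular variety of Picard number one. There is a version for the intersection cohomology of singular subvarieties of simple abelian varieties as well (Proposition \ref{variants}).

Generic vanishing theorems \cite{GL,PS,KW,Sc} say that, for varieties as above, the cohomology of a general local system of rank one is concentrated in degree $d$. They also describe the locus where this fails. The next result bounds the size of the failure, at every point of that locus and in every rank. We write $b_k(\VV)=\dim H^k(X,\VV)$.

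\begin{theorem}\label{intro2}
Let $X$ be a smooth projective variety of dimension $d$ with $m(X)\geq d$, and assume that
$$\lambda:=\frac{4}{d(d+1)^2}\cdot\frac q\rho\;\geq\;4 .$$
\begin{enumerate}
\item[(i)] For every complex local system $\VV$ on $X$ and every $k$,
$$b_k(\VV)\leq 2\,\lambda^{-|d-k|}\,\rk(\VV)\,|\chi_{\rm top}(X)|.$$
\item[(ii)] For every $\alpha\in\Pic^0(X)$ and all $0\le p,r\le d$,
$$h^r(X,\Omega^p_X\otimes\alpha)\leq 2\,\lambda^{-|d-p-r|}\,|\chi(\Omega_X^p)|.$$
\item[(iii)] For every $0\le p\le d$ one has $(-1)^{d-p}\chi(\Omega^p_X)\geq\frac12\big(\frac{q}{d\rho}\big)^d$.
\end{enumerate}
\end{theorem}

The proofs do not use vector bundles on projective spaces. We estimate instead the singular values of the cup product $\mu:V\otimes H^k\to H^{k+1}$ in the Hodge norm, where $V$ is the space of one-forms underlying an extremal nef class $\theta$ on a simple quotient of $\Alb(X)$. Extremality and the criterion of Demailly--P\u aun \cite{DP} show that $\theta$ stays nef on $X$ after subtracting $i\,\xi\wedge\bar\xi$ with a coefficient of order $\dim V$, for any unit vector $\xi\in V$. So each $\xi$ is uniformly small for \emph{some} K\"ahler metric in a fixed class. Since the Hodge norm depends only on the class, each $\xi$ acts on cohomology with small norm. This bounds $\tr(\mu^*\mu)^2$ from above, hard Lefschetz bounds $\tr\mu^*\mu$ from below, and therefore $\mu$ has large rank.

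Comparing two traces in order to bound a rank is a familiar device in combinatorics, see for instance \cite{BDWY}. In a different setting, Xu \cite{Xu} has combined positivity with pairings of primitive classes to bound Hodge numbers of Calabi--Yau varieties from above.

In Section 5 we write out the inequalities in dimension three and four. When $\rho=1$ they give, for threefolds,
$$h^{2,0}\geq \frac{q^2}{3},\qquad h^{1,1}\geq\frac{4q^2}{9},\qquad h^{3,0}\geq\frac{q^3}{27},\qquad h^{2,1}\geq\frac{q}{12}\,h^{1,1}\geq\frac{q^3}{27}.$$

Theorem \ref{intro1} gives nothing when $\rho$ is comparable to $q$, as happens for Albanese varieties with complex multiplication. In the last section we treat large Picard numbers by a separate argument, which combines the derivative complex with the weights of the Mumford--Tate group.

\begin{theorem}\label{intro3}
Let $X$ be an irregular smooth projective variety of dimension $d$. Whenever $p+r<\min\{m(X),d\}$,
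$$h^{p+1,r}\;\geq\;\frac1{p+1}\left(\Big(\frac{q}{2\sqrt\rho}\Big)^{\frac1{p+r+1}}-p\right)h^{p,r}.$$
\end{theorem}

One always has $\rho\leq q^2$, and $\rho\leq 3q/2$ if $\Alb(X)$ is simple. Hence, in fixed dimension, the ratio of consecutive Hodge numbers in this range tends to infinity with $q$ unless $\rho$ is comparable to its maximum $q^2$. We have not been able to treat that last case, nor to decide whether the dependence on $\rho$ can be removed from Theorem \ref{intro1}.

\section{K\"ahler classes attached to one-forms}

For a holomorphic one-form $\xi$ we set $T_\xi=i\,\xi\wedge\bar\xi$. Let $B$ be an abelian variety, of Picard number $\rho(B)$. We identify cohomology classes on $B$ with translation-invariant forms, so that a class in $\NS(B)_\rr$ is nef if and only if it is semipositive. A nef class $\theta$ of rank $N\geq1$ can be written as
$$\theta=T_{\xi_1}+\dots+T_{\xi_N}$$
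with $\xi_1,\dots,\xi_N$ linearly independent. We denote by $V$ their span, with the Hermitian product for which they are orthonormal.

Let $f:Y\to B$ be a morphism from a smooth projective variety. We omit $f^*$ from the notation. We say that $\theta$ is \emph{isotropic on $Y$} if
\begin{equation}\label{isotropic}
T_\xi\cdot C=\frac1N\,\theta\cdot C
\end{equation}
for every curve $C\subset Y$ and every unit vector $\xi\in V$. A class which is isotropic on $B$ is isotropic on every $Y$.

\begin{lemma}\label{extremal}
There is a nef class $\theta\in\NS(B)_\rr$ of rank $N\geq\dim B/\rho(B)$ which is isotropic on $B$.
\end{lemma}

\begin{proof}
The nef cone is closed, convex and contains no line. By Carath\'eodory's theorem, an ample class is a sum of at most $\rho(B)$ classes spanning extremal rays. One of them, say $\theta$, has rank $N\geq \dim B/\rho(B)$.

Let $C\subset B$ be a curve. The matrix $c_{jl}=i\int_C\xi_j\wedge\bar\xi_l$ is positive semidefinite, with trace $\theta\cdot C$. Contraction with $[C]\in\bigwedge^2H_1(B,\qq)$ is a morphism of Hodge structures $\iota_C:H^4(B,\qq)\to H^2(B,\qq)$ of type $(-1,-1)$. As $\theta^2$ is a real combination of products of divisor classes, $\iota_C(\theta^2)$ lies in $\NS(B)_\rr$. Expanding the contraction gives
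$$\tfrac12\,\iota_C(\theta^2)=(\theta\cdot C)\,\theta-\theta_C,\qquad\mbox{where}\quad\theta_C=i\sum_{j,l}c_{jl}\,\xi_l\wedge\bar\xi_j .$$
So $\theta_C$ and $(\theta\cdot C)\theta-\theta_C$ belong to $\NS(B)_\rr$, and both are semipositive. By extremality $\theta_C$ is a multiple of $\theta$. This means that $(c_{jl})$ is a scalar matrix, which is \eqref{isotropic}.
\end{proof}

The classes $T_\xi$ are in general not algebraic, and on $B$ the form $\theta-sT_\xi$ is semipositive only for $s\leq1$. On a variety of small dimension one can go much further.

\begin{prop}\label{kahler}
Let $n=\dim Y\geq1$, let $H$ be an ample class on $Y$, and assume that $\theta$ is isotropic on $Y$. For every $t>0$ and every unit vector $\xi\in V$, the class
$$H+t\theta-\frac{tN}{n}\,T_\xi$$
is a K\"ahler class on $Y$.
\end{prop}

\begin{proof}
Set $\omega=H+t\theta$ and let $Z\subset Y$ be a subvariety of dimension $z\geq1$. The class $\omega^{z-1}\cdot Z$ is a real combination of classes of curves, so it satisfies \eqref{isotropic}. Since $T_\xi^2=0$, for $0\leq s\leq tN/n$ we get
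$$(\omega-sT_\xi)^z\cdot Z=(\omega-zs\,T_\xi)\cdot\omega^{z-1}\cdot Z=\Big(H+\big(t-\frac{zs}N\big)\theta\Big)\cdot\omega^{z-1}\cdot Z>0 .$$
By \cite[Theorem 0.1]{DP}, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes having positive top self-intersection on every subvariety. The segment $\omega-sT_\xi$ lies in this set and starts at a K\"ahler class.
\end{proof}

We also need the following standard form of the non-degeneracy of subvarieties of simple abelian varieties (\emph{cf.} \cite{Ra}).

\begin{lemma}\label{ample}
Assume that $B$ is simple and that $\dim Y\leq N$. If $\ell$ is an ample class on $B$, then $c\,\theta-\ell$ is nef on $Y$ for $c\gg0$.
\end{lemma}

\begin{proof}
It is enough to show that $\theta$ is ample on $f(Y)$. By the Nakai criterion for $\rr$-divisors \cite[Theorem 2.3.18]{La}, we must check that $\theta^z\cdot Z>0$ for every subvariety $Z\subset B$ of dimension $0<z\leq N$.

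If this fails, $V$ spans a subspace of dimension $j<z$ in the cotangent space at a general point of $Z$. After reordering, we have on $Z$ a relation $\xi_{j+1}=u_1\xi_1+\dots+u_j\xi_j$ with rational functions $u_a$. Since $j<z$, through a general point of $Z$ there is a curve $C$ on which all the $u_a$ are constant. Then a non-zero one-form on $B$ restricts to zero on $C$. So $C$ generates a proper abelian subvariety, which is impossible.
\end{proof}

\section{The rank of the cup product}

Let $Y$ be a smooth projective variety of dimension $n$ and $\VV$ a semisimple complex local system on $Y$. We fix a pluriharmonic metric on $\VV$ \cite{Co}, taking a flat one if $\VV$ is unitary, and we give $\VV^\vee$ the dual metric. For every K\"ahler form $\omega$, the Laplacian of the flat connection commutes with $\omega\wedge$ and with its adjoint $\Lambda$ \cite[\S2]{Si}.

We identify $H^*(Y,\VV)$ with the space of harmonic forms, and call the $L^2$-norm the \emph{Hodge norm}. The normalization is such that, if $\omega=i\sum dz_a\wedge d\bar z_a$ at a point, the forms $dz_I\wedge d\bar z_J$ are orthonormal there.

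For a closed form $\eta$ we denote by $L_\eta$ the cup product with its class, that is, $\eta\wedge$ followed by the harmonic projection. If $\xi$ is a holomorphic one-form, we have the pointwise identities $[\Lambda,\xi\wedge]=-i(\bar\xi\wedge)^*$ and $[\Lambda,\bar\xi\wedge]=i(\xi\wedge)^*$. As $\Lambda$ commutes with the harmonic projection, they also hold for $L_\xi$ and $L_{\bar\xi}$. From $L_{T_\xi}=-iL_{\bar\xi}L_\xi$ we deduce
\begin{equation}\label{commutator}
[\Lambda,L_{T_\xi}]=L_\xi^*L_\xi-L_{\bar\xi}L_{\bar\xi}^*\;\leq\;L_\xi^*L_\xi .
\end{equation}

For constant coefficients the next statement is well known; see \cite{Hu,Wa} for the variation of the Lefschetz structure with the K\"ahler form.

\begin{lemma}\label{variation}
Let $\omega_t=\omega+t\eta$ be K\"ahler forms, for $t$ in an interval. For $a\in H^k(Y,\VV)$,
$$\frac d{dt}\|a\|_t^2=\big\langle[\Lambda_t,L_\eta]\,a,\,a\big\rangle_t .$$
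In particular the Hodge norm depends only on the K\"ahler class.
\end{lemma}

\begin{proof}
The harmonic representative $\alpha_t$ of $a$ depends smoothly on $t$. Its derivative is exact, hence orthogonal to $\alpha_t$. So only the variation of the metric contributes. At a point choose coordinates with $\omega_t=i\sum dz_a\wedge d\bar z_a$ and $\eta=i\sum\eta_a\,dz_a\wedge d\bar z_a$. The logarithmic derivative of $|dz_I\wedge d\bar z_J|_t^2\,\omega_t^n$ is
$$\sum_a\eta_a-\sum_{a\in I}\eta_a-\sum_{a\in J}\eta_a,$$
which is the eigenvalue of $[\Lambda_t,\eta\wedge]$ on $dz_I\wedge d\bar z_J$. Integrating gives the formula, since $\alpha_t$ is harmonic and $\Lambda_t$ commutes with the harmonic projection. If $\eta$ is exact then $L_\eta=0$, whence the last assertion.
\end{proof}

\begin{lemma}\label{norm}
Let $\omega$ be a K\"ahler class and $s>0$.
\begin{enumerate}
\item[(i)] If $\xi$ is a holomorphic one-form and $\omega-sT_\xi$ is a K\"ahler class, then $\|L_\xi\|^2\leq1/s$.
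\item[(ii)] If $\eta$ is a closed semipositive $(1,1)$-form and $\omega-s\eta$ is a K\"ahler class, then $\|L_\eta\|\leq n/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{variation} we may compute operator norms with any K\"ahler form in the class $\omega$. In case (i) we choose one which is at least $sT_\xi$, and then $|\xi|^2\leq1/s$ everywhere. In case (ii) we choose one which is at least $s\eta$, and then the eigenvalues of $\eta$ lie in $[0,1/s]$. The harmonic projection does not increase norms.
\end{proof}

For the rest of this section we fix $f:Y\to B$ and a nef class $\theta\in\NS(B)_\rr$ of rank $N$ which is isotropic on $Y$. We choose a K\"ahler form $\omega_0$ in an ample class $H$, and consider the K\"ahler forms $\omega_t=\omega_0+t\theta$ for $t>0$.

Let $W\subset H^k(Y,\VV)$ be a non-zero subspace. We denote by $\Delta_W(t)$ the Gram determinant of a fixed basis of $W$ for the Hodge norm of $\omega_t$, and we set
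$$w(W)=\frac1{\dim W}\,\limsup_{t\to\infty}\frac{\log\Delta_W(t)}{\log t}.$$

\begin{prop}\label{rank}
Assume that $k<n$ and $w(W)>0$. Then the image $V\cdot W$ of the cup product $V\otimes W\to H^{k+1}(Y,\VV)$ satisfies
$$\dim V\cdot W\;\geq\;\frac{w(W)^2}{n\,\kappa}\;N\,\dim W .$$
Here $\kappa=(n+1)^2/4$ in general. If $\VV$ is unitary and $W\subset H^{p,r}(Y,\VV)$, one can take $\kappa=(p+1)(n-p)$.
\end{prop}

\begin{proof}
Put $h=\dim W$ and $R=\dim V\cdot W$, and fix $t>0$. We use the metric $\omega_t$, and we rescale the Hermitian product on $V$ so that the forms $\zeta_j=\sqrt t\,\xi_j$ are orthonormal. Then $\sum T_{\zeta_j}=t\theta\leq\omega_t$ at every point. By Proposition \ref{kahler} and Lemma \ref{norm}(i),
\begin{equation}\label{small}
\|L_\zeta\|^2\leq n/N\qquad\mbox{for every unit vector }\zeta\in V.
\end{equation}
Let $\mu:V\otimes W\to H^{k+1}(Y,\VV)$ be the cup product, and let $\alpha_1,\dots,\alpha_h$ be an orthonormal basis of $W$, viewed as harmonic forms. Lemma \ref{variation} and \eqref{commutator} give
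\begin{equation}\label{first}
t\,\frac d{dt}\log\Delta_W(t)=\sum_l\big\langle[\Lambda,L_{t\theta}]\alpha_l,\alpha_l\big\rangle\leq\sum_{j,l}\|L_{\zeta_j}\alpha_l\|^2=\tr\mu^*\mu .
\end{equation}
We claim that
\begin{equation}\label{second}
\tr\,(\mu^*\mu)^2\leq\frac{n\,\kappa\,h}{N}.
\end{equation}

For $y\in Y$ let $\mu_y$ be the linear map on $V\otimes W$ which sends $\zeta\otimes\alpha$ to the value at $y$ of the form $\zeta\wedge\alpha$. The harmonic projection does not increase norms, so $\mu^*\mu\leq\int_Y\mu_y^*\mu_y$ as operators on $V\otimes W$. Therefore
\begin{equation}\label{local}
\tr\,(\mu^*\mu)^2\leq\int_Y\tr\,(\mu^*\mu\,\mu_y^*\mu_y)=\int_Y\sum_u\|\mu\,\mu_y^*u\|^2,
\end{equation}
where $u$ runs over any orthonormal basis of the target of $\mu_y$.

Fix $y$. By the singular value decomposition of the evaluation map $V\to\Omega^1_{Y}|_y$, there are orthonormal bases $\zeta'_j$ of $V$ and $dz_a$ of $\Omega^1_Y|_y$ such that $\zeta'_j(y)=c_j\,dz_j$ for $j\leq n$ and $\zeta_j'(y)=0$ for $j>n$. We have $0\leq c_j\leq1$ because $t\theta\leq\omega_t$. We take for $u$ the vectors $dz_I\wedge d\bar z_J\otimes v$, with $v$ in an orthonormal basis of $\VV_y$. Such a vector is orthogonal to $(\zeta_j'\wedge\alpha)(y)$ unless $j\in I$. Hence $\mu_y^*u=\sum_{j\in I}\zeta'_j\otimes a_j$ for some $a_j\in W$, and \eqref{small} gives
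$$\|\mu\,\mu_y^*u\|^2\leq|I|\sum_{j\in I}\|L_{\zeta'_j}a_j\|^2\leq |I|\,\frac nN\,\|\mu_y^*u\|^2 .$$
On the other hand, if $\alpha_l^{(p)}$ denotes the component of $\alpha_l$ of type $(p,k-p)$, then
$$\sum_{u\,:\,|I|=p+1}\|\mu_y^*u\|^2=\sum_{j,l}|\zeta'_j\wedge\alpha_l^{(p)}|^2(y)\leq(n-p)\sum_l|\alpha_l^{(p)}|^2(y).$$
Thus the integrand in \eqref{local} is at most
$$\frac nN\sum_{p,l}(p+1)(n-p)\,|\alpha_l^{(p)}|^2\leq\frac{n\kappa}N\sum_l|\alpha_l|^2,$$
and \eqref{second} follows.

The operator $\mu^*\mu$ has rank $R$, so $(\tr\mu^*\mu)^2\leq R\,\tr(\mu^*\mu)^2$ by the Cauchy--Schwarz inequality. Together with \eqref{first} and \eqref{second} this shows that
$$t\,\frac d{dt}\log\Delta_W(t)\leq\Big(\frac{R\,n\kappa h}N\Big)^{1/2}\qquad\mbox{for all }t>0.$$
The right-hand side does not depend on $t$. Integrating, we obtain $w(W)\,h\leq(R\,n\kappa h/N)^{1/2}$, which is the assertion.
\end{proof}

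It remains to bound $w(W)$ from below. This is where hard Lefschetz will enter.

\begin{lemma}\label{weight}
Let $\ell$ be an ample class on $B$ such that $c\,\theta-\ell$ is nef on $Y$ for some $c>0$. Let $k<n$, and let $W\subset H^k(Y,\VV)$ and $W'\subset H^k(Y,\VV^\vee)$ be non-zero subspaces between which
\begin{equation}\label{pairing}
(a,b)\longmapsto\int_Ya\cup b\cup\ell^{\,n-k}
\end{equation}
is a perfect pairing. Then $w(W)+w(W')\geq 2(n-k)$.
\end{lemma}

\begin{proof}
The class $\omega_t-(t/c)\ell$ is ample, so $\|L_\ell\|_t\leq nc/t$ by Lemma \ref{norm}(ii). Hence \eqref{pairing} is bounded in absolute value by $(nc/t)^{n-k}\|a\|_t\|b\|_t$. Its determinant in orthonormal bases is then $O(t^{-(n-k)h})$, where $h=\dim W=\dim W'$. The absolute value of this determinant is a non-zero constant times $(\Delta_W(t)\Delta_{W'}(t))^{-1/2}$. So $\Delta_W(t)\Delta_{W'}(t)$ is at least a positive constant times $t^{2(n-k)h}$.
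\end{proof}

\section{Inequalities for the Hodge numbers}

For a unitary local system $\UU$ on $X$ we write $h^{p,r}(\UU)=h^r(X,\Omega_X^p\otimes\UU)$. Complex conjugation gives $h^{p,r}(\UU)=h^{r,p}(\UU^\vee)$, so every inequality below has a companion in which the two indices are exchanged.

We first give a statement for an arbitrary morphism to a simple abelian variety. Its hypothesis says that the defect of semismallness is at most $d-m$; for a finite morphism it holds with $m=d$.

\begin{theorem}\label{main}
Let $f:X\to B$ be a morphism from a smooth projective variety of dimension $d$ to a simple abelian variety, and set $\nu=\dim B/\rho(B)$. Let $m$ be an integer such that $1\leq m\leq\nu$ and $\dim X\times_BX\leq 2d-m$.
\begin{enumerate}
\item[(i)] For every unitary local system $\UU$ and $p+r<m$,
$$h^{p+1,r}(\UU)\geq\frac{(m-p-r)^2}{m\,(p+1)(m-p)}\;\nu\;h^{p,r}(\UU).$$
\item[(ii)] For every semisimple local system $\VV$ and $k<m$,
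$$b_{k+1}(\VV)\geq\frac{4\,(m-k)^2}{m\,(m+1)^2}\;\nu\;b_k(\VV).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X\times_BX$ contains the diagonal, $m\leq d$. Let $Y\subset X$ be the intersection of $d-m$ general members of a very ample linear system. Two distinct points impose independent conditions on such a system. Hence, away from the diagonal, $Y\times_BY$ has dimension at most $(2d-m)-2(d-m)=m$. In other words $f|_Y$ is semismall.

Let $\VV$ be a semisimple local system on $X$. By the Lefschetz hyperplane theorem $\VV|_Y$ is semisimple, and $H^k(X,\VV)\to H^k(Y,\VV)$ is an isomorphism for $k<m$. The complex $R(f|_Y)_*\VV[m]$ is a perverse sheaf, because $f|_Y$ is semismall. We now use two theorems of Sabbah and Mochizuki \cite{Sa,Mo}. First, the direct image of a semisimple perverse sheaf by a projective morphism is a direct sum of shifts of semisimple perverse sheaves. Second, the cohomology of a semisimple perverse sheaf on a projective variety satisfies hard Lefschetz. It follows that, for an ample line bundle $\ell$ on $B$,
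\begin{equation}\label{HL}
L_\ell^{m-k}:H^k(Y,\VV)\longrightarrow H^{2m-k}(Y,\VV)
\end{equation}
is an isomorphism. For constant coefficients this is the theorem of de Cataldo and Migliorini \cite{dCM}.

Choose $\theta$ as in Lemma \ref{extremal}, so that $N\geq\nu\geq m$. By Lemma \ref{ample}, all the results of Section 3 apply to $Y$, with $n=m$. We may assume that the right-hand sides in (i) and (ii) are non-zero.

For (i) take $W=H^{p,r}(Y,\UU)$ and $W'=H^{r,p}(Y,\UU^\vee)$. The pairing \eqref{pairing} is perfect, by \eqref{HL} and Serre duality. The space $W'$ is the complex conjugate of $W$, so $w(W)=w(W')$, and Lemma \ref{weight} gives $w(W)\geq m-p-r$. Every class in $W$ comes from $X$, hence $V\cdot W$ lies in the image of $H^{p+1,r}(X,\UU)$. We conclude by Proposition \ref{rank}.

For (ii) take $W=H^k(Y,\VV)$ and $W'=H^k(Y,\VV^\vee)$. By Lemma \ref{weight}, one of $w(W)$ and $w(W')$ is at least $m-k$. As before, Proposition \ref{rank} then gives the inequality for $\VV$ or for $\VV^\vee$. These two local systems have the same Betti numbers, by Poincar\'e duality and hard Lefschetz on $X$.
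\end{proof}

The hypothesis on $X\times_BX$ is implied by the one on zeros of one-forms.

\begin{lemma}\label{defect}
Let $m\leq\min\{m(X),d\}$, let $B$ be a quotient of $\Alb(X)$ of dimension at least $m$, and let $f:X\to B$ be the induced map. Then $\dim X\times_BX\leq2d-m$.
\end{lemma}

\begin{proof}
Let $Z\subset X$ be a subvariety of codimension $c$, and let $e$ be the dimension of the general fiber of $Z\to f(Z)$. The dimension of $X\times_BX$ is the maximum over all $Z$ of $d-c+e$. So we must show that $e-c\leq d-m$.

This is clear if $e\leq d-\dim B$. Otherwise $f(Z)$ has codimension $\dim B-(d-c-e)>c$ in $B$. Let $x$ be a general point of $Z$, and $F$ the fiber of $Z\to f(Z)$ through $x$. If a one-form $\xi$ on $B$ vanishes on the tangent space to $f(Z)$ at $f(x)$, then near $x$ the form $f^*\xi$ defines a section over $F$ of the conormal bundle of $Z$, which has rank $c$. These $\xi$ form a space of dimension greater than $c$, so for some $\xi\neq0$ the section vanishes at $x$. Its zero locus is then non-empty and has dimension at least $e-c$. Since $f^*\xi\neq0$, we get $e-c\leq d-m$.
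\end{proof}

\begin{cor}\label{generalm}
Let $X$ be a smooth projective variety of dimension $d$, and let $m$ be an integer with $1\leq m\leq\min\{m(X),\,d,\,q/\rho\}$. Then the inequalities of Theorem \ref{main} hold with $\nu=q/\rho$.
\end{cor}

\begin{proof}
The Albanese variety is isogenous to a product of simple abelian varieties $B_i$, with $q=\sum\dim B_i$ and $\rho\geq\sum\rho(B_i)$. So it has a simple quotient $B$ with $\dim B/\rho(B)\geq q/\rho\geq m$. Apply Lemma \ref{defect} and Theorem \ref{main}.
\end{proof}

Theorem \ref{intro1} is the case $m=d$. Here are two more situations covered by Section 3.

\begin{prop}\label{variants}
\begin{enumerate}
\item[(i)] Let $X$ be an irregular smooth projective variety of dimension $d$ and Picard number one. Then the inequalities of Theorem \ref{main} hold with $m=d$ and $\nu=q$.
\item[(ii)] Let $Z$ be a possibly singular subvariety of a simple abelian variety $B$, of dimension $n\leq\dim B/\rho(B)$. Then for $k<n$,
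$$\dim IH^{k+1}(Z)\geq\frac{4\,(n-k)^2}{n\,(n+1)^2}\cdot\frac{\dim B}{\rho(B)}\cdot\dim IH^k(Z).$$
\end{enumerate}
\end{prop}

\begin{proof}
(i). Let $B=\Alb(X)$ and let $C\subset X$ be a smooth complete intersection curve. Choose a basis $\xi_1,\dots,\xi_q$ of $H^0(B,\Omega^1_B)$ which is orthonormal for the positive definite form $i\int_C\xi\wedge\bar\xi'$. Up to sign, $\theta=\sum T_{\xi_j}$ is the inverse of the non-degenerate class $[C]\in\bigwedge^2H_1(B,\qq)$. So it is an ample class in $\NS(B)_\qq$.

For curves, numerical and homological equivalence agree up to torsion. Hence the class of every curve on $X$ is proportional to that of $C$, and $\theta$ is isotropic on $X$. It is also ample on $X$, since $\theta\cdot C>0$. The last two paragraphs of the proof of Theorem \ref{main} now apply, with $Y=X$, $N=q$ and $\ell=\theta$.

(ii). Let $Y\to Z$ be a projective resolution. By the decomposition theorem \cite{BBD}, the intersection complex of $Z$ is a direct summand of the direct image of $\cc_Y[n]$. This embeds $IH^*(Z)$ in $H^*(Y,\cc)$ as an $H^*(B,\cc)$-submodule. The Poincar\'e pairing of $Y$ restricts to a non-zero multiple of that of $IH^*(Z)$, because a morphism from the intersection complex to its dual is determined on a dense open set. By hard Lefschetz for intersection cohomology, \eqref{pairing} is perfect on $W=W'=IH^k(Z)$. We conclude by Lemmas \ref{extremal}, \ref{ample} and \ref{weight} and Proposition \ref{rank}.
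\end{proof}

\subsection{The case $m(X)\geq\dim X$}
Assume that $m(X)\geq d$ and $q\geq d\rho$. Starting from $h^{0,0}=1$ and applying Theorem \ref{intro1} repeatedly in the two indices, we find
\begin{equation}\label{polynomial}
h^{p,r}\geq\binom{d-r}{p}\binom{d-p}{r}\Big(\frac q{d\rho}\Big)^{p+r}\qquad\mbox{for }p+r\leq d.
\end{equation}
When $q/\rho$ is large, the middle cohomology dominates every alternating sum. This is the reason for Theorem \ref{intro2}.

\begin{proof}[Proof of Theorem \ref{intro2}]
The hypothesis $\lambda\geq4$ implies $q\geq d\rho$. So Corollary \ref{generalm} applies with $m=d$, and all the growth factors in it are at least $\lambda$.

(i). The left-hand side is subadditive in short exact sequences and the right-hand side is additive, so we may assume that $\VV$ is simple. By Corollary \ref{generalm} and hard Lefschetz, the numbers $b_k(\VV)$ decrease by a factor of at least $\lambda$ at each step away from $k=d$. Therefore $b_k(\VV)\leq\lambda^{-|d-k|}b_d(\VV)$, and
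$$(-1)^d\,\rk(\VV)\,\chi_{\rm top}(X)\geq b_d(\VV)-b_{d-1}(\VV)-b_{d+1}(\VV)\geq\Big(1-\frac2\lambda\Big)b_d(\VV)\geq\frac12\,b_d(\VV).$$

(ii). Let $\UU$ be the unitary local system of rank one underlying $\alpha$. By Serre duality $h^{p,r}(\UU)=h^{d-p,d-r}(\UU^\vee)$. So, for fixed $p$, the numbers $h^{p,r}(\UU)$ decrease by a factor of at least $\lambda$ at each step away from $r=d-p$. Their alternating sum is $\chi(\Omega^p_X)$ by Riemann--Roch. As in (i) we obtain
$$(-1)^{d-p}\chi(\Omega^p_X)\geq\tfrac12\,h^{p,d-p}(\UU)\geq\tfrac12\,\lambda^{|d-p-r|}\,h^{p,r}(\UU).$$

(iii). Combine the first of these two inequalities, for $\UU$ trivial, with \eqref{polynomial}.
\end{proof}

\section{Examples and bounds for threefolds and fourfolds}

We begin with sharpness. If $X$ is an abelian variety of Picard number one, then $m(X)=\infty$ and $q=d$. In this case Theorem \ref{intro1} is an equality for $r=0$ and all $p<d$.

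For large $q$, let $X$ be the $d$-th symmetric product of a very general curve $C$ of genus $q$. Then $\rho=1$. The zeros of the one-form on $X$ induced by $0\ne\xi\in H^0(C,\omega_C)$ are the divisors of degree $d$ contained in ${\rm div}(\xi)$, so $m(X)=d$. By Macdonald's formula \cite{Ma},
$$h^{p,r}=\sum_{j\geq0}\binom q{p-j}\binom q{r-j}\qquad\mbox{for }p+r\leq d.$$
Hence $h^{p+1,r}/h^{p,r}\sim q/(p+1)$ as $q\to\infty$, for $p+r<d$. The bound of Theorem \ref{intro1} differs from this by the factor $(d-p-r)^2/(d(d-p))$, which tends to $1$ as $d\to\infty$. The same example shows that the powers of $q$ in Theorem \ref{intro2} and in \eqref{polynomial} are optimal.

Some hypothesis on the zeros of one-forms is needed in Theorem \ref{intro1}. Indeed, blowing up points on a threefold makes $h^{1,1}$ arbitrarily large, without changing $h^{2,1}$ or the Albanese variety.

Now let $m(X)\geq d$ and $\nu=q/\rho\geq d$. For $d=3$, Theorem \ref{intro1} reads
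$$h^{2,0}\geq\frac{\nu}{3}\,q,\qquad h^{1,1}\geq\frac{4\nu}{9}\,q,\qquad h^{3,0}\geq\frac\nu9\,h^{2,0},\qquad h^{2,1}\geq\max\Big\{\frac\nu9\,h^{2,0},\,\frac\nu{12}\,h^{1,1}\Big\}.$$
For $d=4$ it reads
$$h^{2,0}\geq\frac{3\nu}{8}\,q,\qquad h^{1,1}\geq\frac{9\nu}{16}\,q,\qquad h^{3,0}\geq\frac\nu6\,h^{2,0},\qquad h^{2,1}\geq\max\Big\{\frac\nu4\,h^{2,0},\,\frac\nu6\,h^{1,1}\Big\},$$
$$h^{4,0}\geq\frac\nu{16}\,h^{3,0},\qquad h^{3,1}\geq\max\Big\{\frac\nu{16}\,h^{3,0},\,\frac\nu{24}\,h^{2,1}\Big\},\qquad h^{2,2}\geq\frac\nu{24}\,h^{2,1}.$$
In particular, for a fourfold with $\rho=1$, each of $h^{4,0}$, $h^{3,1}$ and $h^{2,2}$ is at least $q^4/256$. The corresponding asymptotic bounds of \cite{Lo}, which hold for every $\rho$, have leading terms $4q$, $12q$ and $8q$.

\section{Albanese varieties of large Picard number}

In this section we prove Theorem \ref{intro3}. We fix $p,r$ with $k=p+r<\min\{m(X),d\}$. The only geometric input is the exactness of the derivative complex, in the form used in \cite{Lo}.

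\begin{lemma}\label{kernel}
No non-zero class in $H^{p,r}(X)$ is annihilated by $p+1$ linearly independent holomorphic one-forms.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.4]{GL}, for every holomorphic one-form $\xi\neq0$ the complex $(H^{\bullet,r}(X),\,\xi\wedge)$ is exact at $H^{j,r}(X)$ when $j+r<m(X)$. Letting $\xi$ vary in a space of dimension $p+1$, we get an exact sequence on $\pp^p$
$$0\longrightarrow H^{0,r}\otimes\sO(-p)\longrightarrow\cdots\longrightarrow H^{p-1,r}\otimes\sO(-1)\longrightarrow\sK\longrightarrow0,$$
where $\sK$ is the kernel of $H^{p,r}\otimes\sO\to H^{p+1,r}\otimes\sO(1)$. The sheaves $\sO(-1),\dots,\sO(-p)$ have no cohomology, so $H^0(\pp^p,\sK)=0$. This is the assertion.
\end{proof}

Let $G$ be the complexification of the Mumford--Tate group of $H^*(X,\qq)$. It is a connected reductive group, and it acts on $H^*(X,\cc)$ by automorphisms of graded algebras. Fix a maximal torus $T\subset G$ containing the torus which defines the Hodge decomposition. Then $T$ preserves each $H^{p,r}(X)$.

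\begin{lemma}\label{weights}
There is an embedding of the character group of $T$ in some $\zz^M$ such that, for every $j$, the weights of $H^j(X,\cc)$ lie in $\{0,\dots,j\}^M$. Moreover $H^{1,0}(X)$ has at least $q/(2\sqrt\rho)$ distinct weights.
\end{lemma}

\begin{proof}
Let $\gamma$ be the cocharacter acting on $H^{a,b}(X)$ by $z^a$. The group $G$ is generated by the images of the ${\rm Aut}(\cc)$-conjugates of $\gamma$. Consider the cocharacters of $T$ which are conjugate in $G$ to one of these. Their weights on $H^j(X,\cc)$ lie in $\{0,\dots,j\}$, so there are finitely many of them, say $\gamma_1,\dots,\gamma_M$. Their rational span is stable under the Weyl group. It is therefore the rational cocharacter space of a maximal torus in a connected normal subgroup of $G$. This subgroup contains all the conjugates of $\gamma$, so it is $G$. Thus $(\gamma_1,\dots,\gamma_M)$ defines the required embedding.

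No three points of $\{0,1\}^M$ are collinear, so root strings in $H^1(X,\cc)$ have at most two elements. The simple constituents of $H^1(X,\cc)$ are therefore minuscule: the weights of each have multiplicity one and form a single Weyl orbit. Hence a weight of multiplicity $e$ in $H^1(X,\cc)$ belongs to a simple module which occurs $e$ times, and ${\rm End}_G\,H^1(X,\cc)$ has a factor isomorphic to the algebra of $e\times e$ matrices.

The space $\NS(\Alb X)_\cc$ is the fixed part of the Rosati involution on ${\rm End}_G\,H^1(X,\cc)$. If the involution preserves our factor, that factor contributes $e(e\pm1)/2$ to $\rho$. Otherwise the factor and its image together contribute $e^2$. In all cases $\rho\geq\max\{1,e(e-1)/2\}\geq e^2/4$. So every weight has multiplicity at most $2\sqrt\rho$.
\end{proof}

The last ingredient is an inequality for max-convolutions on discrete cubes. Closely related inequalities are proved in \cite{GMRSZ,HI}; we include a short proof of the form we need.

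\begin{lemma}\label{sumset}
Let $\Sigma\subset\{0,1\}^M$, and let $\varphi\geq0$ be a function on $\zz^M$ supported in $\{0,\dots,k\}^M$. Then
$$\sum_{\psi\in\zz^M}\max_{\sigma\in\Sigma}\varphi(\psi-\sigma)\;\geq\;|\Sigma|^{\frac1{k+1}}\sum_{\chi\in\zz^M}\varphi(\chi),$$
where an empty maximum is zero.
\end{lemma}

\begin{proof}
We argue by induction on $M$. The cases $M=0$ and $\Sigma=\emptyset$ are clear. Write $\Sigma=\Sigma_0\sqcup\Sigma_1$ according to the last coordinate. Let $S_j$ be the sum of $\varphi$ over the points with last coordinate $j$, and let $S=\sum S_j$. After reflecting the last coordinate we may assume that $|\Sigma_1|\leq|\Sigma_0|$. Write $|\Sigma_0|=x^{k+1}$ and $|\Sigma_1|=(\tau x)^{k+1}$ with $0\leq\tau\leq1$.

By the inductive hypothesis the left-hand side is at least
$$x\sum_{j=0}^{k+1}\max\{S_j,\tau S_{j-1}\}=x\,(S+E),$$
where $E$ is the sum of the non-negative numbers $E_j=\max\{S_j,\tau S_{j-1}\}-S_j$. We have $\tau S_{j-1}\leq S_j+E_j$ and $S_{k+1}=0$. By descending induction on $j$ it follows that $\tau^{k+1-j}S_j\leq E_{j+1}+\dots+E_{k+1}$. In particular $\tau^{k+1}S_j\leq E$ for $0\leq j\leq k$, and so $\tau^{k+1}S\leq(k+1)E$. Finally
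$$x\,(S+E)\geq x\Big(1+\frac{\tau^{k+1}}{k+1}\Big)S\geq x\,(1+\tau^{k+1})^{\frac1{k+1}}S=|\Sigma|^{\frac1{k+1}}S$$
by Bernoulli's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
Let $\Sigma$ be the set of weights of $H^{1,0}(X)$, and for each $\sigma\in\Sigma$ choose a non-zero form $\xi_\sigma$ of weight $\sigma$. These forms are linearly independent. Let $\varphi(\chi)$ be the dimension of the weight space $H^{p,r}(X)_\chi$. Call a pair $(\chi,\sigma)$ \emph{bad} if the map
$$\xi_\sigma\wedge:H^{p,r}(X)_\chi\longrightarrow H^{p+1,r}(X)_{\chi+\sigma}$$
has rank less than $\varphi(\chi)/(p+1)$. For a given $\chi$, any $p+1$ such maps have a non-zero common kernel. So by Lemma \ref{kernel} each $\chi$ belongs to at most $p$ bad pairs. For every $\psi$ we have
$$(p+1)\dim H^{p+1,r}(X)_\psi\geq\max_{\sigma\in\Sigma}\varphi(\psi-\sigma)-\sum_{\sigma\,:\,(\psi-\sigma,\sigma)\ {\rm bad}}\varphi(\psi-\sigma).$$
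Summing over $\psi$ and using Lemmas \ref{weights} and \ref{sumset}, we obtain
$$(p+1)\,h^{p+1,r}\geq\big(|\Sigma|^{\frac1{k+1}}-p\big)\,h^{p,r}.$$
Since $|\Sigma|\geq q/(2\sqrt\rho)$, the theorem follows.
\end{proof}

\end{document}
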